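\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Harmonic lifts and embeddings]{Harmonic lifts of ordered domains and embeddings of Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

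\begin{abstract}
Let $\pi\colon M\to Y$ be an immersion of a compact manifold with boundary into a Riemannian manifold of the same dimension. We determine when $\pi$ is the projection of an embedded harmonic hypersurface in $Y\times\R$: this happens exactly when $\pi$ is the projection of a topologically embedded one. The order of the sheets can be prescribed, and there is no condition on the metric, the number of sheets or the monodromy. The analogous statement for embedded minimal hypersurfaces lying over a given noncompact minimal hypersurface holds if and only if the latter is stable. We deduce the Forster--Bell--Narasimhan conjecture on proper holomorphic embeddings in $\C^2$ for every bordered Riemann surface that has a holomorphic immersion with orderable sheets into the sphere, a torus, or a smooth complex curve in $\C^2$. These include all bordered domains in normal coverings of plane domains with left-orderable deck group. The conjecture in full generality is not settled here.
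\end{abstract}

\maketitle

\section{Introduction}

Every open Riemann surface has a proper holomorphic embedding in $\C^3$. The question whether $\C^2$ suffices goes back to Forster \cite{For70} and to Bell and Narasimhan \cite[Conj.\ 3.7]{BN}. Its difficulty comes from the fact that double points of a complex curve in $\C^2$ survive small perturbations. Globevnik and Stens{\o}nes \cite{GS} embedded finitely connected plane domains without isolated boundary points, and Wold \cite{Wo} embedded such domains in tori. Hyperelliptic bordered surfaces were treated by \v{C}erne and Forstneri\v{c} \cite{CF}. Alarc\'on and L\'opez \cite{AL} showed that there is no topological obstruction, by a construction that does not control the complex structure.

Forstneri\v{c} and Wold \cite{FW} proved that if a compact bordered Riemann surface $M$ embeds holomorphically in $\C^2$, then its interior embeds properly. For bordered surfaces it therefore remains to find two holomorphic functions that embed $M$. By the theorem of Gunning and Narasimhan \cite{GN} we may take for the first one an immersion $\pi\colon M\to\C$, and then the second one only has to separate the points in each fiber of $\pi$. A continuous separating function need not be deformable into a holomorphic one. Already for a finite covering of an annulus, a separating function defines a braid, and a braid of positive entropy is realized holomorphically only over annuli of bounded modulus; see J\"oricke \cite{Jo}.

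Suppose, however, that the fibers can be separated by a continuous \emph{real} function $h$. Then $(\pi,h)$ presents $M$ as an embedded surface in $\C\times\R$ that is locally a graph. Such surfaces were studied by Eppstein and Mumford \cite{EM} under the name of generalized terrains. Their combinatorics can be intricate: it is NP-complete to decide whether an immersed disc is the projection of one. Embedded multi-valued minimal graphs, such as the two halves of a helicoid, are surfaces of the same kind, and they are basic in the Colding--Minicozzi theory; see \cite{Mi}. This leads to a lifting problem. Which immersions, with which orders of the sheets, are projections of embedded harmonic graphs, or of embedded minimal graphs? The distance between two sheets of a harmonic graph is a positive harmonic function, so every overlap imposes Harnack inequalities, and one might expect these to be incompatible for a complicated surface.

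We solve the lifting problem completely and in every dimension: each order that is realized topologically is realized harmonically and minimally. For the embedding conjecture this gives a sufficient condition that involves only the topology of the map $\pi$. It is a partial result on that conjecture, since we do not claim that every bordered surface has an immersion satisfying the condition.

The closest earlier result we know is due to Deroin, Kleptsyn, Navas and Parwani \cite{DKNP}. They showed that a minimal action of a finitely generated group on the line is conjugate to one for which a given symmetric, finitely supported generating random walk has zero drift, so that every orbit map is a harmonic function on the group. Our lifting theorem can be viewed as a counterpart for a compact manifold with boundary. Here sheets may end, there is no group action, and no two sheets may be collapsed. The proof does not use random walks. It combines convex duality with a minimum principle for a function built from the dual solution, a scheme that Connelly, Demaine and Rote \cite{CDR} used to construct expansive motions of planar linkages.

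Section \ref{sec:ordered} introduces orderings of an immersion, relates them to left-orderable groups, and describes the complement of an embedded lift. In Section \ref{sec:harmonic} we prove the lifting theorem, Theorem \ref{thm:harmonic}. An obstruction to a harmonic lift would be a positive measure on ordered pairs of points with a compactly supported potential. Summing this potential over the sheets above a point of $Y\times\R$ gives a superharmonic function on the complement of the topological lift, and we show that this function is constant.

In Section \ref{sec:minimal} we pass from harmonic functions to minimal hypersurfaces. Theorem \ref{thm:minimal} shows that stability is the exact condition under which all orderings are realized. Section \ref{sec:riemann} deals with Riemann surfaces. We construct conformal minimal embeddings in $\R^3$ and, in Theorem \ref{thm:C2}, proper holomorphic embeddings in $\C^2$. In both cases the given complex structure is preserved.

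Throughout, $Y$ is a connected smooth $n$-dimensional Riemannian manifold without boundary, not necessarily complete. We fix a smooth function $\rho>0$ on $Y$ and put
\[
Lu=\rho^{-1}\dv(\rho\nabla u),\qquad dm=\rho\,d\mathrm{vol}.
\]
The words harmonic and superharmonic refer to $L$. We pull back the metric, $L$ and $m$ by local diffeomorphisms without changing notation. A ball in $Y$ means a relatively compact open coordinate ball. The trivial group counts as left-orderable.

\section{Ordered Domains} \label{sec:ordered}

A \emph{domain over} $Y$ is a pair $(M,\pi)$, where $M$ is a compact smooth $n$-manifold each of whose components has nonempty boundary, and $\pi\colon M\to Y$ is a smooth immersion. After attaching an open collar we regard $M$ as a subset of a manifold $M'$ without boundary, to which $\pi$ extends as a local diffeomorphism. The fibers of $\pi$ in $M$ are finite. Since $\pi$ is locally injective, the set
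\[
Z=\{(p,q)\in M\times M \mid \pi(p)=\pi(q),\ p\neq q\}
\]
is compact.

\begin{definition}
An \emph{ordering} of $(M,\pi)$ is an open subset $Z_+\subset Z$ such that the relation $(p,q)\in Z_+$, read as ``$p$ lies above $q$'', is a strict total order on each fiber. A \emph{height} is a continuous function $h\colon M\to\R$ such that $(\pi,h)\colon M\to Y\times\R$ is injective.
\end{definition}

The complement of $Z_+$ in $Z$ is the image of $Z_+$ under $(p,q)\mapsto(q,p)$. Hence $Z_+$ is also closed, and thus compact. A height $h$ induces the ordering $\{(p,q)\in Z\mid h(p)>h(q)\}$.

\begin{lem} \label{lem:height}
Every ordering is induced by a height. Every height extends to a continuous function on $M'$ that is a height on some domain $M_1\subset M'$, obtained from $M$ by attaching a closed collar.
\end{lem}
\begin{proof}
Let $y\in Y$ and list its fiber as $p_1,\ldots,p_k$ from bottom to top. Choose disjoint open neighborhoods $U_j\subset M$ of the $p_j$ such that $\pi$ is injective on each of them and $(U_i\times U_j)\cap Z\subset Z_+$ for $i>j$. By compactness, $y$ lies in a ball $B$ with $\pi^{-1}(B)\subset\bigcup_jU_j$. Define $h_B$ on $\pi^{-1}(B)$ to be $j$ on $U_j$. If $\{\chi_B\}$ is a partition of unity on $Y$ subordinate to these balls, then $h=\sum_B(\chi_B\circ\pi)h_B$ induces $Z_+$.

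For the second claim, extend $h$ continuously to $M'$. If no collar worked, we would find $p_j\neq q_j$, converging to points $p,q\in M$, with the same image under $(\pi,h)$. Then $p=q$, which contradicts the injectivity of $\pi$ near $p$.
\end{proof}

Coverings provide many examples. The next lemma is a version of a theorem of Farrell \cite{Fa}.

\begin{lem} \label{lem:covering}
Assume that $Y$ is noncompact, and let $\pi\colon\widetilde Y\to Y$ be a connected normal covering with deck group $G$. Then $G$ is left-orderable if and only if every compact smoothly bounded domain in $\widetilde Y$ has an ordering.
\end{lem}
\begin{proof}
A group is left-orderable, equivalently right-orderable, if and only if it contains a subsemigroup $P$ with $G=P\sqcup\{1\}\sqcup P^{-1}$. Given $P$, the pairs $(gq,q)$ with $g\in P$ define an ordering of every domain in $\widetilde Y$.

Conversely, exhaust $\widetilde Y$ by ordered domains and fix $p\in\widetilde Y$. Along a subsequence the order of each pair of points in the countable set $Gp$ is eventually constant. This gives a total order on $G$. Let $g\neq g'$ and $k$ belong to $G$, and let $c$ be a path from $p$ to $kp$. For every large domain of the exhaustion, $(gc,g'c)$ is a path in $Z$. Since $Z_+$ is open and closed, the pairs $(gp,g'p)$ and $(gkp,g'kp)$ are ordered alike. Hence the order on $G$ is right-invariant.
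\end{proof}

We will need two properties of the complement of an embedded lift. A \emph{vertical segment} is a set $\{y\}\times I$, where $I\subset\R$ is an interval.

\begin{lem} \label{lem:complement}
Let $h$ be a height on a domain $(M,\pi)$ over $Y$, and put
\[
W=(Y\times\R)\setminus(\pi,h)(M).
\]
Then $W$ is open and connected. Furthermore, there is a compact set $C\subset W$ such that every $(y,t)\in W$ with $y\in\pi(M)$ is joined to $C$ by a vertical segment in $W$.
\end{lem}
\begin{proof}
The set $K=(\pi,h)(M)$ is compact, so $W$ is open. Extend $h$ continuously to $M'$. Given $y_0\in Y$, list its fiber in $M$ as $p_1,\ldots,p_k$ and choose numbers with
\[
t_0<h(p_1)<t_1<\cdots<h(p_k)<t_k.
\]
Choose open neighborhoods $U_j\subset M'$ of the $p_j$ on which $\pi$ is injective and $t_{j-1}<h<t_j$. Then choose a ball $B\ni y_0$ with $M\cap\pi^{-1}(\overline B)\subset\bigcup_jU_j$. We obtain the following.
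\begin{itemize}
\item[(i)] The sets $\overline B\times\{t_j\}$ lie in $W$, and the part of $K$ over $B$ lies in $B\times(t_0,t_k)$.
\item[(ii)] For $y\in B$ and $1\leq j\leq k$, the segment $\{y\}\times[t_{j-1},t_j]$ contains at most one point of $K$.
\item[(iii)] If $p_j\in\partial M$, then for some $y\in B$ this segment misses $K$.
\end{itemize}
For (iii), take $y=\pi(p')$ with $p'\in U_j\setminus M$ close to $p_j$.

By (i) and (ii), each point of $W$ over $B$ is joined by a vertical segment in $W$ to one of the sets $\overline B\times\{t_j\}$. Cover $\pi(M)$ by finitely many such balls and let $C$ be the union of the corresponding sets $\overline B\times\{t_j\}$. This proves the last assertion.

For $p\in M$, let $a(p)$ and $b(p)$ be the components of $W$ that contain the points immediately above and immediately below $(\pi(p),h(p))$. If $p\in M\cap U_j\cap\pi^{-1}(B)$, these are the components containing $B\times\{t_j\}$ and $B\times\{t_{j-1}\}$. So $a$ and $b$ are locally constant, and by (iii) they agree on $\partial M$. Each component of $M$ has a boundary point, hence $a=b$ everywhere. It follows that the points of $W$ on any one vertical line lie in a single component of $W$. All vertical lines meet the connected set $Y\times\{T\}\subset W$, where $T>\max h$. Thus $W$ is connected.
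\end{proof}

\section{Harmonic Lifts} \label{sec:harmonic}

Recall two facts from local potential theory (see \cite{Li}). First, a locally integrable function $v$ with $Lv\leq0$ in the sense of distributions agrees almost everywhere with a unique superharmonic function, which is lower semicontinuous and takes values in $(-\infty,+\infty]$. Second, a superharmonic function that attains its infimum on a connected open set is constant there.

In this section $(M,\pi)$ is a domain over $Y$ with an ordering $Z_+$. Using Lemma \ref{lem:height}, we fix an enlargement $M_1\subset M'$ containing $M$ in its interior, and a continuous function $h$ on $M'$ that is a height on $M_1$ and induces $Z_+$ on $M$. Set
\[
\cH=\{u\in C^\infty(M_1)\mid Lu=0\}.
\]

\begin{prop} \label{prop:dual}
Let $\mu$ be a finite nonnegative Borel measure on $Z_+$ such that
\begin{equation} \label{eq:annihilate}
\int_{Z_+}\bigl(u(p)-u(q)\bigr)\,d\mu(p,q)=0\qquad\text{for all }u\in\cH.
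\end{equation}
Then $\mu=0$.
\end{prop}
\begin{proof}
Let $\mu_1,\mu_2$ be the images of $\mu$ under the two projections to $M$, and put $\nu=\mu_1-\mu_2$. Every component of $M_1$ has boundary, so $-L$ has a Dirichlet Green function $\Gamma$ on $M_1$ with respect to $m$. Define
\[
\varphi(x)=\int\Gamma(x,p)\,d\nu(p)\quad(x\in M_1),\qquad \varphi=0\quad\text{on }M'\setminus M_1.
\]
This function is defined almost everywhere and is integrable, because $\int\Gamma(x,p)\,dm(x)$ is bounded in $p$. Let $\psi\in C_c^\infty(M')$, and let $u\in\cH$ agree with $\psi$ on $\partial M_1$. Then
\[
\int_{M_1}\Gamma(x,p)\,L\psi(x)\,dm(x)=u(p)-\psi(p),\qquad p\in M.
\]
Integrating against $\nu$ and using \eqref{eq:annihilate}, we find
\begin{equation} \label{eq:poisson}
\int_{M'}\varphi\,L\psi\,dm=-\int\psi\,d\nu,\qquad\psi\in C_c^\infty(M').
\end{equation}
In other words, $L\varphi=-\nu$ on all of $M'$, with no contribution from $\partial M_1$.

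Let $W=(Y\times\R)\setminus(\pi,h)(M_1)$. By a \emph{box} we mean a set $B\times I\subset W$, where $B$ is a ball and $I$ is an open interval. Given a box and $t\in I$, put
\[
E=\{p\in M_1\mid\pi(p)\in B,\ h(p)>t\},\qquad v(y)=\sum_{p\in E,\ \pi(p)=y}\varphi(p).
\]
No point of $M_1$ over $B$ has its height in $I$. Therefore $E$ and the integrable function $v$ on $B$ do not depend on $t\in I$, and $E$ is closed in $M_1\cap\pi^{-1}(B)$.

We compute $Lv$. Let $\xi\in C_c^\infty(B)$. The compact set $E\cap\pi^{-1}(\supp\xi)$ lies in the open set $E'=\{p\in M'\mid\pi(p)\in B,\ h(p)>t\}$, and $E'\cap M_1=E$. Choose $\chi\in C_c^\infty(E')$ equal to $1$ near this compact set, and put $\psi=\chi\cdot(\xi\circ\pi)$. Then $\psi=\xi\circ\pi$ near each point of $E$, and $\psi=0$ near each point of $M_1\setminus E$. Since $\pi$ locally preserves $L$ and $m$, equation \eqref{eq:poisson} gives
\[
\int_Bv\,L\xi\,dm=\int_{M'}\varphi\,L\psi\,dm
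=-\int_{Z_+}\xi(\pi(p))\bigl(1_E(p)-1_E(q)\bigr)\,d\mu(p,q).
\]
On $Z_+$ we have $h(p)>h(q)$, so $q\in E$ implies $p\in E$. We conclude that
\begin{equation} \label{eq:super}
\int_Bv\,L\xi\,dm=-\int_{A(B,t)}\xi(\pi(p))\,d\mu(p,q),
\end{equation}
where
\[
A(B,t)=\{(p,q)\in Z_+\mid\pi(p)\in B,\ h(q)<t<h(p)\}.
\]
Thus $Lv\leq0$, and we replace $v$ by its superharmonic representative.

Define $\Phi(y,t)=v(y)$ on $B\times I$. If two boxes meet, we may compute both functions $v$ with the same $t$. They then agree almost everywhere on the intersection of the two balls, and hence everywhere on it. So we obtain a lower semicontinuous function
\[
\Phi\colon W\to(-\infty,+\infty].
\]
It is constant on vertical segments in $W$. It vanishes where $t>\max_{M_1}h$ and where $y\notin\pi(M_1)$.

Apply Lemma \ref{lem:complement} to $M_1$. Every nonzero value of $\Phi$ is taken on the compact set $C$, and the value $0$ is taken somewhere in $W$. Hence $\Phi$ attains a finite minimum on $W$. The set where it does so is closed by lower semicontinuity. It is also open, by the minimum principle for $v$ in a box. Since $W$ is connected, $\Phi$ is constant. Now \eqref{eq:super} shows that $\mu(A(B,t))=0$ for every box $B\times I$ and every $t\in I$.

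The sets $A(B,t)$ are open in $Z_+$, and they cover it. Indeed, given $(p,q)\in Z_+$, we can choose $t\in(h(q),h(p))$ different from the finitely many heights of the points of $M_1$ over $\pi(p)$, and then take a box around $(\pi(p),t)$. As $Z_+$ is compact, $\mu=0$.
\end{proof}

We can now solve the lifting problem.

\begin{thm} \label{thm:harmonic}
Every ordering of a domain $(M,\pi)$ over $Y$ is induced by a height that is harmonic in a neighborhood of $M$. In particular, $\pi$ lifts to a topological embedding in $Y\times\R$ if and only if it lifts to an embedding $(\pi,u)$ with $u$ harmonic.
\end{thm}
\begin{proof}
We may assume that $Z_+\neq\emptyset$. The functions $(p,q)\mapsto u(p)-u(q)$ with $u\in\cH$ form a linear subspace of $C(Z_+,\R)$. Suppose that it misses the open convex cone of strictly positive functions. By the Hahn--Banach theorem, there is a nonzero continuous linear functional that vanishes on the subspace and is nonnegative on the cone. It is represented by a nonzero nonnegative measure satisfying \eqref{eq:annihilate}, which contradicts Proposition \ref{prop:dual}. So some $u\in\cH$ has $u(p)>u(q)$ for all $(p,q)\in Z_+$.
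\end{proof}

\begin{cor}
The inclusion of the space of harmonic heights into the space of all heights, both with the uniform topology on $M$, is a weak homotopy equivalence.
\end{cor}
\begin{proof}
In either space, the heights inducing a given ordering form an open convex set. By Theorem \ref{thm:harmonic} the same orderings occur in both spaces.
\end{proof}

\section{Embedded Minimal Hypersurfaces} \label{sec:minimal}

Let $\Sigma$ be a connected noncompact minimal hypersurface without boundary, embedded in a Riemannian manifold and equipped with a unit normal field $N$. We do not assume that $\Sigma$ is complete. Its Jacobi operator is
\[
J=\Delta+|A|^2+\operatorname{Ric}(N,N),
\]
where $A$ is the second fundamental form. Recall that $\Sigma$ is \emph{stable} if $\int\psi J\psi\leq0$ for all $\psi\in C_c^\infty(\Sigma)$.

The \emph{graph} of a small function $f$ on a domain $(M,\pi)$ over $\Sigma$ is the immersion
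\[
p\mapsto\exp_{\pi(p)}\bigl(f(p)N(\pi(p))\bigr).
\]
Since $\pi(M)$ is compact, the graph of a sufficiently small $f$ is an embedding exactly when $f$ is a height. Fix $0<\alpha<1$.

\begin{thm} \label{thm:minimal}
The following conditions are equivalent:
\begin{itemize}
\item[(a)] The hypersurface $\Sigma$ is stable.
\item[(b)] For every domain $(M,\pi)$ over $\Sigma$ and every ordering of it, there are heights $f_k\to0$ in $C^{2,\alpha}(M)$ that induce this ordering and whose graphs are embedded minimal hypersurfaces.
\end{itemize}
\end{thm}
\begin{proof}
$(a)\Rightarrow(b)$ Choose a connected, smoothly bounded, relatively compact open set $Y\subset\Sigma$ containing $\pi(M)$. Its closure lies in a larger set of the same kind. Stability and strict domain monotonicity therefore show that the first Dirichlet eigenvalue of $-J$ on $Y$ is positive. Hence the solution of $Jj=0$ with $j=1$ on $\partial Y$ exists and is positive. With $\rho=j^2$ we have
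\begin{equation} \label{eq:conjugate}
J(jv)=j\,Lv.
\end{equation}
Let $u$ be a harmonic height given by Theorem \ref{thm:harmonic} for this $L$. We also write $j$ for $j\circ\pi$.

Let $\cM(f)$ be the mean curvature of the graph of $f$, normalized so that its linearization at $0$ is $J$. The map $f\mapsto(\cM(f),f|_{\partial M})$ is smooth from a neighborhood of $0$ in $C^{2,\alpha}(M)$ to $C^{0,\alpha}(M)\times C^{2,\alpha}(\partial M)$. By \eqref{eq:conjugate} and the unique solvability of the Dirichlet problem for $L$, its derivative at $0$ is invertible. For small $\eps>0$, the inverse function theorem gives $f_\eps$ with $\cM(f_\eps)=0$ and $f_\eps=\eps ju$ on $\partial M$. Since $J(ju)=0$, we have $f_\eps=\eps ju+O(\eps^2)$ in $C^{2,\alpha}(M)$. Uniformly for $(p,q)\in Z_+$,
\[
f_\eps(p)-f_\eps(q)=\eps\,j(\pi(p))\bigl(u(p)-u(q)\bigr)+O(\eps^2).
\]
This is positive for small $\eps$, because $Z_+$ is compact.

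$(b)\Rightarrow(a)$ This direction is the standard argument for convergence with multiplicity. Let $D\subset\Sigma$ be a connected compact smoothly bounded domain, and let $M$ consist of two copies of $D$, one above the other. The difference of the two branches of $f_k$ is a positive solution of a linear elliptic equation whose coefficients tend to those of $J$ in $C^{0,\alpha}$. Normalize it to be $1$ at a fixed interior point. By the Harnack inequality and the Schauder estimates, a subsequence converges to a positive solution $j$ of $Jj=0$ in the interior of $D$. For $\psi=jv$ with compact support there, $\int\psi J\psi=-\int j^2|\nabla v|^2\leq0$. Since $D$ is arbitrary, $\Sigma$ is stable.
\end{proof}

Taking for $\Sigma$ a hyperplane, we see that every ordered domain over $\R^n$ is the orthogonal projection of an embedded minimal hypersurface in $\R^{n+1}$, with the prescribed order of sheets. Together with Lemma \ref{lem:covering}, the theorem also gives the following.

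\begin{cor} \label{cor:groups}
Let $\Sigma$ be stable and let $\widetilde\Sigma\to\Sigma$ be a connected normal covering. Its deck group is left-orderable if and only if every compact smoothly bounded domain in $\widetilde\Sigma$ carries arbitrarily $C^{2,\alpha}$-small functions whose graphs are embedded and minimal.
\end{cor}

\begin{ex}
Let $\Sigma$ be a noncompact stable minimal surface, as above, in a three-manifold. Its fundamental group is free, and hence left-orderable. Applying Corollary \ref{cor:groups} to large discs in the universal covering, we see that every compact part of $\Sigma$ is covered by a limit of embedded minimal discs, whatever the topology of $\Sigma$. These discs are not properly embedded. For limits of properly embedded discs, Bernstein and Tinaglia \cite{BT} proved, under a geometric assumption on the ambient space, that only discs, annuli and M\"obius bands occur as leaves.
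\end{ex}

\section{Bordered Riemann Surfaces in $\C^2$} \label{sec:riemann}

From now on $M$ is a compact bordered Riemann surface, that is, a connected compact smoothly bounded domain in an open Riemann surface. Maps are called holomorphic on $M$ if they are holomorphic near $M$. Let $\pi\colon M\to Y$ be a holomorphic immersion into a Riemann surface. We give $Y$ a conformal metric and take $\rho=1$, so that harmonic has its usual meaning. We call $\pi$ \emph{orderable} if $(M,\pi)$ has an ordering.

We use the following classical facts about a connected open Riemann surface $R$; see \cite[\S\S26, 28]{For81}. The group $H^1(R,\cO)$ vanishes, every divisor on $R$ is principal, and there are holomorphic $1$-forms on $R$ with arbitrarily prescribed periods.

Suppose that $\pi$ is orderable. Let $u$ be a height given by Theorem \ref{thm:harmonic}, harmonic on an open collar neighborhood $R$ of $M$ on which $\pi$ is a holomorphic immersion. The form $\theta=2\partial u$ is holomorphic and $\re\theta=du$. Fix a basis $\gamma_1,\ldots,\gamma_b$ of $H_1(R,\Z)$ and holomorphic $1$-forms $\omega_j$ on $R$ with $\int_{\gamma_k}\omega_j=\delta_{jk}$.

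We first show that over the plane the minimal lift can be arranged to keep the conformal structure, at the price of perturbing the projection.

\begin{prop} \label{prop:conformal}
If $M$ has an orderable holomorphic immersion $\pi\colon M\to\C$, then $(\pi,0)$ is a $C^1$ limit of conformal minimal embeddings $M\to\C\times\R$.
\end{prop}
\begin{proof}
Take the cycles $\gamma_j$ in $M$. For small $c\in\C^b$, the form $\eta_c=d\pi+\sum_jc_j\omega_j$ has no zeros near $M$. The closed form
\[
\eta_c-\eps^2\,\overline{\theta^2/(4\eta_c)}
\]
is exact near $M$ precisely when
\[
c_j=\eps^2\,\overline{\int_{\gamma_j}\theta^2/(4\eta_c)},\qquad j=1,\ldots,b.
\]
For small $\eps>0$, the contraction principle gives a solution $c=O(\eps^2)$. The form then has a primitive $\zeta_\eps=\pi+O(\eps^2)$ in $C^1(M)$. The map $(\zeta_\eps,\eps u)$ is harmonic. It is conformal because
\[
\partial\zeta_\eps\,\partial\overline{\zeta_\eps}+\eps^2(\partial u)^2=-\eps^2\theta^2/4+\eps^2\theta^2/4=0.
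\]
Finally, $(\zeta_\eps,u)$ is $C^1$-close to the embedding $(\pi,u)$, so it is an embedding for small $\eps$. Rescaling the last coordinate shows that $(\zeta_\eps,\eps u)$ is one as well.
\end{proof}

The passage to holomorphic functions rests on the next lemma.

\begin{lem} \label{lem:modulus}
A holomorphic immersion $\pi\colon M\to Y$ is orderable if and only if there is a holomorphic function $w$ on $M$ such that $|w|>1$ and $|w|$ is a height.
\end{lem}
\begin{proof}
A height induces an ordering, so only one direction needs proof. The periods of $\theta$ are purely imaginary. Choose small real numbers $\delta_j$ such that $\theta'=\theta+i\sum_j\delta_j\omega_j$ has all its periods in $2\pi i\Q$. Then $u'=\re\int\theta'$ is single-valued and, with a suitable constant of integration, uniformly close to $u$ on $M$. Since $Z_+$ is compact, $u'$ is still a height. Choose a positive integer $\ell$ such that the periods of $\ell\theta'$ lie in $2\pi i\Z$. Then $\exp(\ell\int\theta')$ is a holomorphic function on $R$ of modulus $e^{\ell u'}$. A large constant multiple of it is the required $w$.
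\end{proof}

Recall the theorem of Forstneri\v{c} and Wold \cite[Cor.\ 1.2]{FW}: a holomorphic embedding of a compact bordered Riemann surface in $\C^2$ can be approximated, uniformly on compact subsets of the interior, by proper holomorphic embeddings of the interior in $\C^2$. Our result on the embedding conjecture is the following.

\begin{thm} \label{thm:C2}
Let $Y$ be the Riemann sphere, a complex torus of dimension one, or an open Riemann surface that has an injective holomorphic immersion into $\C^2$. If a compact bordered Riemann surface $M$ has an orderable holomorphic immersion $\pi\colon M\to Y$, then $M$ embeds holomorphically in $\C^2$, and its interior admits a proper holomorphic embedding in $\C^2$.
\end{thm}
\begin{proof}
By \cite{FW} it suffices to embed $M$. Take $w$ from Lemma \ref{lem:modulus} and let $Z_+$ be the ordering induced by $|w|$. By compactness there is $\lambda>1$ such that
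\begin{equation} \label{eq:gap}
|w(p)|\geq\lambda|w(q)|,\qquad |w(q)|>1\qquad\text{for all }(p,q)\in Z_+.
\end{equation}

Suppose first that $Y=\pp^1$. Write $\pi=[a_0:a_1]$, where $a=(a_0,a_1)$ is a holomorphic map to $\C^2\setminus\{0\}$, and put $F=w^ka$. This is an immersion, because its composition with $\C^2\setminus\{0\}\to\pp^1$ is $\pi$. If $F(p)=F(q)$ with $p\neq q$, then $\pi(p)=\pi(q)$, and we may assume that $(p,q)\in Z_+$. Then \eqref{eq:gap} gives
\[
\lambda^k\leq\max_M|a|\big/\min_M|a|,
\]
which is false for large $k$.

Suppose next that $Y=\C/(\Z+\tau\Z)$ with $\tau\notin\R$. We use Serre's description of $(\C^*)^2$ as a principal $\C$-bundle over $Y$. Identify $(\C^*)^2$ with the additive group $\C^2/\Z^2$ by the exponential map. The homomorphism $(s,t)\mapsto s+\tau t$ maps this group onto $Y$. Its kernel is isomorphic to $\C$ through $\iota(c)=(-\tau c,c)$, which is injective because $\tau\notin\R$. Since $H^1(R,\cO)=0$, the map $\pi$ has a holomorphic lift $\sigma\colon R\to\C^2/\Z^2$. Put
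\[
F=\sigma+\iota(w^k).
\]
This is another lift of $\pi$, and hence an immersion. For $(p,q)\in Z_+$ we have $\sigma(q)-\sigma(p)=\iota(c(p,q))$, where $c$ is continuous and therefore bounded. The equality $F(p)=F(q)$ would give
\[
|c(p,q)|=|w(p)^k-w(q)^k|\geq\lambda^k-1.
\]
So for large $k$ the map $F$ embeds $M$ in $(\C^*)^2\subset\C^2$.

Finally, let $Y$ be open and let $g\colon Y\to\C^2$ be an injective holomorphic immersion. Differentiating $g$ along a holomorphic vector field without zeros, we get functions $g_1',g_2'$ without common zeros. Choose holomorphic functions $e_1,e_2$ on $Y$ with $g_1'e_2-g_2'e_1=1$, and put $e=(e_1,e_2)$. The map
\[
\Psi(y,s)=g(y)+s\,e(y)
\]
is locally biholomorphic along $Y\times\{0\}$ and injective on that set. It is therefore biholomorphic on a neighborhood of the compact set $\pi(M)\times\{0\}$. Since $(\pi,\eps w)$ embeds $M$ in $Y\times\C$, the map $F=\Psi(\pi,\eps w)$ is an embedding for small $\eps>0$.
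\end{proof}

\begin{cor} \label{cor:terrain}
Let $S\subset\R^3$ be a connected compact smooth embedded surface with nonempty boundary. Assume either that $S$ has no vertical tangent plane, or that $0\notin S$ and $S$ is transverse to the rays from the origin. Give $S$ the complex structure pulled back by the vertical projection to $\C$, respectively by the radial projection to the sphere. Then the interior of $S$ admits a proper holomorphic embedding in $\C^2$.
\end{cor}
\begin{proof}
The projection extends to a local diffeomorphism on a collar neighborhood of $S$, and it is holomorphic by the choice of the complex structure. The third coordinate, respectively the distance to the origin, is a height.
\end{proof}

\begin{cor} \label{cor:covers}
Let $Y$ be as in Theorem \ref{thm:C2}, let $D\subset Y$ be a connected noncompact open subset, and let $\widetilde D\to D$ be a connected normal covering with left-orderable deck group. Then the interior of every compact bordered Riemann surface $M\subset\widetilde D$ admits a proper holomorphic embedding in $\C^2$.
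\end{cor}
\begin{proof}
The covering map is orderable on $M$ by Lemma \ref{lem:covering}.
\end{proof}

For a covering of a finitely connected plane domain with deck group $\Z^r$, a linear combination of logarithms already separates the sheets. We finish with an example in which the deck group has no nontrivial abelian quotient at all.

\begin{ex}
The group
\[
G=\langle a,b,c\mid a^2=b^3=c^7=abc\rangle
\]
is nontrivial, perfect and left-orderable \cite{Be}. It is torsion-free, so the relations force each of $a,b,c$ to have infinite order. Since $a=bc$, sending the standard loops around $0$ and $1$ to $b$ and $c$ defines a normal covering $\widetilde D$ of $D=\C\setminus\{0,1\}$ with deck group $G$.

The surface $\widetilde D$ is not planar. Otherwise, by Maskit's planarity theorem \cite{Ma}, the kernel of $\pi_1(D)\to G$ would be normally generated by powers of simple loops. Every essential simple loop in $D$ surrounds one of the three punctures, and so has infinite order in $G$. The kernel would then be trivial and $G$ would be free, which is absurd. Since $G$ is infinite and acts properly discontinuously, $\widetilde D$ has infinite genus.

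Thus $\widetilde D$ is exhausted by compact bordered surfaces of unbounded genus. By Corollary \ref{cor:covers}, the interior of each of them embeds properly in $\C^2$ with its given complex structure. By Proposition \ref{prop:conformal}, each of them is also conformally equivalent to an embedded minimal surface in $\R^3$.
\end{ex}

\begin{quest}
Which compact bordered Riemann surfaces have an orderable holomorphic immersion into the sphere or into a torus?
\end{quest}

We expect that the complement of a very small disc in a general compact surface of large genus has none, but we have no proof. Theorem \ref{thm:C2} leaves the embedding conjecture open for such surfaces.

\end{document}
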